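# Exact Energy Cooperation Policies in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy harvesting users that exchange energy over lossy links must decide jointly how energy moves in time and among users. For the Gaussian two-way channel, the boundary of the capacity region has been described by two-dimensional and iterative water-filling procedures. We give exact algorithms whose number of arithmetic operations is nearly linear in the number of slots $T$. For any fixed number of users with unlimited batteries and any fixed rational or algebraic efficiencies, we compute a boundary point and a policy attaining it in $T^{1+o(1)}$ operations. The transfer topology, energy arrivals and fading are arbitrary. We also handle finite batteries when the efficiencies are powers of a common number. This covers two users with arbitrary bi-directional efficiencies, in $O(T\log T)$ operations for data of bounded dynamic range. For the original two-way channel with one-way transfer, we give an $O(T)$ algorithm, which is optimal.

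## I. Introduction

An energy harvesting transmitter cannot spend energy before it arrives. For a single user, the best offline policy keeps the water level as even as this constraint permits [2], [3]. Gurakan, Ozel, Yang and Ulukus [1] introduced *energy cooperation*, in which one user passes part of its energy to another at a loss. For the Gaussian two-way channel with one-way transfer, they traced the capacity region with a two-dimensional directional water-filling algorithm. That algorithm is specified by a rule for opening metered taps, and no bound on its number of steps is given.

Tutuncuoglu and Yener [4] extended the two-user model to bi-directional transfer and finite batteries. They showed that transfers can be postponed until needed, and obtained iterative water-filling algorithms that converge to the optimum. Larger networks have been treated by the alternating direction method of multipliers [5].

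The problem is also a concave generalized flow problem, and is closely related to linear Fisher markets. The algorithms of Végh [6], [7] and Orlin [8] for such problems take polynomial time, but their bounds are at least quadratic in the number of nodes. Interior point methods solve convex flow problems and programs of small treewidth to high accuracy in almost linear time [9], [10]; see [11] for recent work on generalized flows. This does not by itself give a fast exact algorithm. An optimal policy can involve products of $\Theta(T)$ efficiencies, so rounding based on bit length calls for $\Theta(T)$ digits of accuracy.

In this paper, we compute exact optimal policies for $K$ users in nearly linear time. The main difficulty comes from lossy cycles, such as the one formed by bi-directional transfer. Without them, a change of units makes the network lossless and the water levels solve an isotonic regression problem. With them, a connected set of active arcs can carry many different water levels.

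First, we consider efficiencies that are powers of one number $\rho$, and allow finite batteries and fading. We test all water levels against a geometric sequence of thresholds at once, and slide the sequence through one period. This gives an exact algorithm (Theorem 1) that covers the two-way channel models of [4]. Next, we allow arbitrary efficiencies with unlimited batteries. We use a solution with $O(\log T)$ digits of accuracy to find a subnetwork that supports the optimum, and Baker's theorem to show that this subnetwork can be made lossless (Theorem 2 and Corollary 2). Finally, we return to the two-way channel of [1] and solve it in linear time (Theorem 3).

Several ingredients are known. Threshold cuts for separable convex objectives appear in [12], [13], and monotonicity of their minimizers is due to Topkis [14]. Parametric dynamic programming on graphs of bounded width is studied in [15], [16]. Identifying the tight arcs before solving exactly is the strategy of [7], [8]. The order structure of Section V is that of two ordered monotone regression curves [17].

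## II. Network Model and Optimality Conditions

There are $K$ users and $T$ slots of unit length. Each user transmits over its own Gaussian link. For $K=2$ this is the two-way channel, since each user cancels its own signal. A *node* $v=(k,t)$ is user $k$ in slot $t$, and $V$ is the set of $N=KT$ nodes. Node $v$ harvests energy $E_v\ge0$. With power $P_v$ it achieves rate $\frac12\log(1+P_v/\sigma_v)$, where $\sigma_v>0$ is its noise-to-gain ratio.

Energy moves along *storage arcs* $(k,t)\to(k,t+1)$ and *transfer arcs* $(j,t)\to(k,t)$, any of which may be absent. If $\delta_a$ enters the arc $a=(u,v)$, then $\alpha_a\delta_a$ arrives at $v$, where $0<\alpha_a\le1$. The arc has capacity $B_a\in(0,\infty]$. On a storage arc, $B_a$ is the battery size and $\alpha_a<1$ models leakage. A policy is feasible if

$$P_v+\sum_{a=(v,\cdot)}\delta_a\le E_v+\sum_{a=(\cdot,v)}\alpha_a\delta_a,\qquad P_v\ge0,\qquad 0\le\delta_a\le B_a. \tag{1}$$

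As in [1], the capacity region is the set of achievable throughput vectors. It is convex, and we trace its boundary by giving each user $k$ a weight $\theta_k>0$. With $\theta_v=\theta_k$ for $v=(k,t)$, the problem is

$$\max\ \sum_v U_v(P_v)\quad\text{s.t. (1)},\qquad U_v(P)=\theta_v\log(1+P/\sigma_v). \tag{2}$$

To *solve* (2) means to output an exactly optimal $(P,\delta)$. An *operation* is an addition, subtraction, multiplication, division or comparison of real numbers. Our algorithms evaluate no logarithms or roots.

We attach a price $p_v>0$ to each energy constraint, so that $1/p_v$ is the water level. With the convention $\infty\cdot0=0$, the dual function is

$$D(p)=\sum_vG_v(p_v)+\sum_{a=(u,v)}B_a(\alpha_ap_v-p_u)^+,\qquad G_v(p)=E_vp+\max_{P\ge0}\,[U_v(P)-pP].$$

Each $G_v$ is convex, with

$$G_v'(p)=E_v-(\theta_v/p-\sigma_v)^+. \tag{3}$$

**Lemma 1.** *The optimal power vector $P^*$ is unique, and $D$ has a minimizer. For any minimizer $p$, a feasible policy is optimal if and only if all energy constraints hold with equality and*

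$$P_v=(\theta_v/p_v-\sigma_v)^+,\qquad \delta_a=0\ \text{ if }p_u>\alpha_ap_v,\qquad \delta_a=B_a\ \text{ if }p_u<\alpha_ap_v. \tag{4}$$

*Proof.* The feasible powers form a polytope and the objective is strictly concave. The constraints are linear, so the dual optimum is attained and there is no duality gap. If $s_v$ is the slack of the energy constraint at $v$, then

$$\begin{aligned}D(p)-\sum_vU_v(P_v)={}&\sum_v\Big(\max_{P\ge0}[U_v(P)-p_vP]-[U_v(P_v)-p_vP_v]\Big)+\sum_vp_vs_v\\&+\sum_{a=(u,v)}\Big(B_a(\alpha_ap_v-p_u)^+-\delta_a(\alpha_ap_v-p_u)\Big).\end{aligned}\tag{5}$$

Every term is nonnegative, and all terms vanish exactly under the stated conditions. ∎

The next lemma reduces the problem to finding prices. It is proved in Appendix A.

**Lemma 2.** *Given a minimizer of $D$, problem (2) can be solved in $2^{O(K)}T$ operations.*

We will use changes of units. Measuring the energy at each node $v$ in units scaled by $z_v>0$ multiplies $E_v$, $\sigma_v$ and the capacities of arcs leaving $v$ by $z_v$. It replaces $\alpha_a$ by $\alpha_az_v/z_u$ for $a=(u,v)$.

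A *cycle* is a simple cycle in the network with arc directions ignored. Its *gain* is the product of the efficiencies of its forward arcs divided by that of its backward arcs. The network is *balanced* if every cycle has gain 1. This holds exactly when some change of units makes all efficiencies 1. A spanning forest finds such a change, or shows that none exists, in $O(K^2T)$ operations.

## III. Capacity Region with Finite Batteries and Commensurable Efficiencies

In this section the capacities are arbitrary, and $\alpha_a=\rho^{-e_a}$ for a given $\rho>1$ and integers $e_a\ge0$. Define the dynamic range

$$R=\frac{\max_v\theta_v/\sigma_v}{\min_v\theta_v/(\sigma_v+E_v)},$$

and let $J$ be the least integer with $\rho^J\ge2R$. Put $p_-=\frac12\min_v\theta_v/(\sigma_v+E_v)$ and $p_+=\rho^Jp_-$. By (3), $G_v'<0$ on $(0,p_-]$ and $G_v'\ge0$ on $[p_+,\infty)$.

Clipping all prices to $[p_-,p_+]$ therefore increases no $G_v$. It increases no arc term either. Indeed, if the term of $(u,v)$ is positive after clipping, the clipped price of $v$ exceeds that of $u$. Hence $p_v$ was not raised and $p_u$ was not lowered. It thus suffices to minimize $D$ over $[p_-,p_+]^V$.

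### A. A One-Parameter Family of Threshold Problems

For $\lambda\in[1,\rho]$, consider the thresholds $\xi_j=\lambda\rho^jp_-$, $0\le j<J$. For a label vector $n\in\{0,\dots,J\}^V$, define

$$\Psi_\lambda(n)=\sum_v\sum_{j=0}^{n_v-1}\rho^jG_v'(\xi_j)+\sum_{a=(u,v)}B_a\sum_{j=n_u}^{n_v-e_a-1}\rho^j,$$

where empty sums are zero. For $p\in[p_-,p_+]^V$, let $n_v(\lambda,p)$ be the number of thresholds strictly below $p_v$. The inequality $p_u\le\xi_j<\alpha_ap_v$ is equivalent to $n_u\le j<n_v-e_a$. As $\lambda$ runs through $[1,\rho]$, the thresholds sweep $[p_-,p_+]$ once. Hence

$$D(p)=\sum_vG_v(p_-)+p_-\int_1^\rho\Psi_\lambda\big(n(\lambda,p)\big)\,d\lambda. \tag{6}$$

We will minimize the integrand separately for each $\lambda$. The following two lemmas show that the minimizers fit together.

**Lemma 3.** *The function $\Psi_\lambda$ has a componentwise least minimizer $n(\lambda)$, and $n(\lambda)$ is nonincreasing in $\lambda$. This remains true if some labels are prescribed and some terms are omitted, provided the minimum is finite.*

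*Proof.* Each arc term is a nonnegative combination of indicators $\mathbf 1[n_u\le j,\ n_v>j+e_a]$, and each node term depends on one label. Therefore

$$\Psi_\lambda(n\wedge n')+\Psi_\lambda(n\vee n')\le\Psi_\lambda(n)+\Psi_\lambda(n'),$$

so the minimizers are closed under $\wedge$. Let $\lambda<\lambda'$, $n=n(\lambda)$ and $n'=n(\lambda')$. The arc terms do not depend on $\lambda$, and each $G_v'$ is nondecreasing. Thus

$$\Psi_{\lambda'}(n\wedge n')-\Psi_{\lambda'}(n')\le\Psi_\lambda(n\wedge n')-\Psi_\lambda(n')\le\Psi_\lambda(n)-\Psi_\lambda(n\vee n')\le0.$$

So $n\wedge n'$ minimizes $\Psi_{\lambda'}$, which gives $n'\le n$. ∎

**Lemma 4.** *Each $n_v(\lambda)$ drops exactly once on $[1,\rho]$, and by exactly one. If $\lambda_v$ is the location of the drop, then $p_v=\lambda_v\rho^{\,n_v(1)-1}p_-$ minimizes $D$.*

*Proof.* At $\lambda=1$ the lowest threshold is $p_-$. Raising all zero labels to 1 strictly lowers their node terms and increases no arc term. Hence $n(1)\ge\mathbf1$.

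At $\lambda=\rho$ the highest threshold is $p_+$. Lowering all labels $J$ to $J-1$ increases no term. Hence $n(\rho)\le(J-1)\mathbf1$.

For $n\in\{0,\dots,J-1\}^V$, shifting the index $j$ gives

$$\Psi_1(n+\mathbf1)=\sum_vG_v'(p_-)+\rho\,\Psi_\rho(n).$$

It follows that $n(\rho)=n(1)-\mathbf1$, and Lemma 3 gives the first claim. The stated $p$ lies in $[p_-,p_+]^V$ and satisfies $n(\lambda,p)=n(\lambda)$ for all but finitely many $\lambda$. By (6), it minimizes $D$. ∎

### B. Exact Algorithm

**Theorem 1.** *If every efficiency is an integer power of $1/\rho$, then (2) can be solved in $(J+1)^{O(K)}\,T\log(2T)$ operations, for arbitrary energy arrivals, fading and capacities.*

*Proof.* A *state* of a slot is the vector of its $K$ labels. Add empty slots $0$ and $T+1$. For slots $s<s'$ with states $X,Y$, consider the node and transfer terms of the slots strictly between them, together with the storage terms from slot $s$ to slot $s'$. Let $W_{ss'}^{XY}(\lambda)$ be the minimum of their sum over the intermediate labels. For $s<t<s'$,

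$$W_{ss'}^{XY}=\min_Z\big\{W_{st}^{XZ}+S_t^Z+W_{ts'}^{ZY}\big\}, \tag{7}$$

where $S_t^Z$ is the sum of the node and transfer terms of slot $t$ in state $Z$.

Each $W_{ss'}^{XY}$ is either identically infinite, or continuous and piecewise affine in $1/\lambda$. By Lemma 3, its least minimizer changes at most $KJ(s'-s)$ times. By (3), each term $G_v'(\xi_j)$ has at most one kink. The function therefore has $O(KJ(s'-s))$ pieces.

Split $[0,T+1]$ recursively at midpoints, and compute these functions from the bottom up. To evaluate (7), merge the breakpoint lists and take the lower envelope of at most $(J+1)^K$ affine functions on each resulting interval. Then join collinear pieces. This costs $(J+1)^{O(K)}(s'-s)$ operations for all $X,Y$.

Now proceed from the top down. Suppose the states of slots $s$ and $s'$ in $n(\lambda)$ are known for all $\lambda$. By Lemma 4, each has at most $K$ jumps. The state of slot $t$ in $n(\lambda)$ attains the minimum in (7). Any other $Z$ attaining it extends to a minimizer of $\Psi_\lambda$, and so is componentwise at least as large. One sweep through the merged breakpoints therefore finds the state of slot $t$ for all $\lambda$, within the same cost.

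Each of the $O(\log 2T)$ recursion levels costs $(J+1)^{O(K)}T$. Lemmas 4 and 2 complete the solution. ∎

**Corollary 1.**

*(a) Every balanced network can be solved in $2^{O(K)}T\log(2T)$ operations.*

*(b) Consider two users with transfer efficiencies $\alpha_1,\alpha_2$, no leakage, and arbitrary battery sizes and fading. If $0<\alpha_1\alpha_2<1$, the problem can be solved in*

$$O\left(\Big(2+\frac{\log(2R/\alpha_1)}{\log(1/\alpha_1\alpha_2)}\Big)^{O(1)}T\log(2T)\right)$$

*operations. If transfer is one-way or $\alpha_1\alpha_2=1$, then $O(T\log 2T)$ operations suffice.*

*Proof.* For (a), make all efficiencies 1 and take $\rho=2R$, so that $J=1$. For (b), scale the energies of user 2 by $1/\alpha_1$. The efficiencies become $1$ and $\alpha_1\alpha_2$, and $R$ grows by a factor of at most $1/\alpha_1$. Take $\rho=1/(\alpha_1\alpha_2)$. The remaining cases are balanced. ∎

Theorem 1 also applies directly to $K$ users on any topology with a common transfer efficiency.

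## IV. Capacity Region with Arbitrary Efficiencies

We now allow arbitrary efficiencies and take $B_a=\infty$ for all arcs. Then $D(p)$ is finite exactly when $p_u\ge\alpha_ap_v$ on every arc, and we call such prices *feasible*. Define

$$\Theta=\sum_v\theta_v,\qquad \kappa=\Theta/\theta_{\min}\ge N,\qquad Q=2N\kappa.$$

### A. Locating the Optimal Prices

Let $\Gamma(u,v)$ be the largest product of efficiencies along a directed path from $u$ to $v$. It equals 1 if $u=v$, and 0 if there is no path. For a positive vector $m$, define

$$\mathrm{cl}(m)_u=\max_v\Gamma(u,v)m_v.$$

This is the least feasible vector dominating $m$. The map $\mathrm{cl}$ is monotone and homogeneous. A backward sweep over the slots computes it in $O(K^3T)$ operations, and a forward sweep likewise computes $\hat E_v=\max_u\Gamma(u,v)E_u$.

We first show that the optimal powers determine a dual solution, and that this solution is easy to estimate within a factor $Q$.

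**Lemma 5.** *Let $m_v^*=\theta_v/(\sigma_v+P_v^*)$ and $p^*=\mathrm{cl}(m^*)$. Then $p^*$ minimizes $D$, and $\sum_vE_vp_v^*\le\Theta$. Moreover, if $\bar m_v=2\Theta/(\sigma_v+\hat E_v)$ and $\bar p=\mathrm{cl}(\bar m)$, then $p^*\le\bar p\le Qp^*$.*

*Proof.* Let $p$ minimize $D$. By (4), $p\ge m^*$, and so $p\ge p^*\ge m^*$. If $P_v^*>0$, then $p_v=m_v^*=p_v^*$. If $P_v^*=0$, then $G_v$ is nondecreasing above $m_v^*=\theta_v/\sigma_v$. Hence $D(p^*)\le D(p)$.

Multiply the energy equalities of an optimal policy by $p_v^*$ and add them. By (4) the arc terms cancel, leaving

$$\sum_vE_vp_v^*=\sum_vp_v^*P_v^*=\sum_v(\theta_v-\sigma_vp_v^*)^+\le\Theta.$$

Consequently $m_v^*\hat E_v\le\max_up_u^*E_u\le\Theta$. Since also $m_v^*\sigma_v\le\Theta$, we obtain $m^*\le\bar m$.

Next, fix $v$, multiply the constraint at each $u$ by $\Gamma(u,v)$, and add. Since $\Gamma(u,v)\ge\alpha_a\Gamma(u',v)$ for $a=(u,u')$, this gives $P_v^*\le\sum_u\Gamma(u,v)E_u\le N\hat E_v$. Thus $\bar m\le Qm^*$. Applying $\mathrm{cl}$ finishes the proof. ∎

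The next lemma refines this estimate in objective value. Its proof is in Appendix B.

**Lemma 6.** *Let $0<\varepsilon\le\frac12$ and $b=\log(2\kappa/\varepsilon)$. A feasible $p$ with $D(p)\le D(p^*)+\theta_{\min}\varepsilon^2/3$ can be computed with $O(b)$ minimum-cost flow computations and $K^3Tb^{O(1)}$ further operations. Each flow problem has $O(K^2Tb)$ arcs and integer data of $O(b)$ bits.*

Such a $p$ need not be close to $p^*$ at nodes that do not transmit. Capping it and taking the closure repairs this.

**Lemma 7.** *For $p$ as in Lemma 6, let $m_v=\min(p_v,\theta_v/\sigma_v)$ and $\tilde p=\mathrm{cl}(m)$. Then $e^{-\varepsilon}p^*\le\tilde p\le e^\varepsilon p^*$.*

*Proof.* Apply (5) to $p$ and an optimal policy. The term of node $v$ in the first sum is nondecreasing in $p_v$ above $\theta_v/\sigma_v$. At price $m_v$ it equals $\theta_v(e^y-1-y)$, where $y=\log(m_v/m_v^*)$. Therefore $e^y-1-y\le\varepsilon^2/3$. The left side exceeds $y^2/3$ for $0<|y|\le1$, and increases as $y$ moves away from zero. Hence $|y|\le\varepsilon$. Now apply $\mathrm{cl}$. ∎

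### B. From Approximate Prices to an Exact Policy

Let $\Delta$ be the smallest nonzero value of $|\log(\text{gain})|$ over all cycles, capped at 1. Take $\Delta=1$ for a balanced network. Put

$$\Lambda=\log(2\kappa/\Delta).$$

This quantity does not depend on the energy arrivals or the fading.

We use two results on minimum-cost flow with $M$ arcs, integer capacities and demands bounded by $U$, and integer costs bounded by $C$. The problem can be solved deterministically in time $M^{1+o(1)}\log U\log C$ [9, Theorem 1.1]. On a connected network, it can also be solved in expected time $M\log^{O(1)}(M+U+C)$ [18, Theorem 2.1]. The latter, a recent preprint, is used only for our randomized bounds.

**Theorem 2.** *With unlimited capacities and arbitrary efficiencies, energy arrivals and fading, (2) can be solved deterministically in $2^{O(K)}T^{1+o(1)}\Lambda^{O(1)}$ operations. It can also be solved in $2^{O(K)}T\Lambda^{O(1)}$ expected operations. The algorithm does not need to know $\Delta$.*

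*Proof.* For $\varepsilon=2^{-1},2^{-2},2^{-4},2^{-8},\dots$, compute $\tilde p$ by Lemmas 6 and 7. Form the subnetwork $H$ of the arcs $a=(u,v)$ with

$$\tilde p_u\le(1+4\varepsilon)\,\alpha_a\tilde p_v.$$

Stop as soon as $H$ is balanced, and solve (2) on $H$ by Corollary 1(a).

An arc used by an optimal policy satisfies $p_u^*=\alpha_ap_v^*$, by (4). Since $e^{2\varepsilon}\le1+4\varepsilon$, Lemma 7 places this arc in $H$. Restricting the problem to $H$ thus preserves its optimal value, and the output is exactly optimal.

On every arc of $H$, the ratio $\tilde p_u/(\alpha_a\tilde p_v)$ lies in $[1,1+4\varepsilon]$. Around a cycle the prices cancel, so every cycle of $H$ has $|\log(\text{gain})|\le4\varepsilon N$. Hence $H$ is balanced once $\varepsilon<\Delta/(4N)$. Every trial therefore has $b=O(\Lambda)$. The bounds follow from Lemma 6, the two flow algorithms, and $\log(2T)\le\Lambda$. ∎

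The point of the theorem is that $\Lambda$ is only logarithmic in $T$, although a cycle may contain $\Theta(T)$ lossy arcs.

**Corollary 2.** *Fix $K$, the weights, and a finite set of algebraic numbers containing all efficiencies. With unlimited capacities, (2) can be solved deterministically in $T^{1+o(1)}$ operations, and in $T\log^{O(1)}T$ expected operations, for all real energy arrivals and fading. The same holds when the efficiencies below 1 are taken from a fixed set $\{a_1,\dots,a_s\}$, for Lebesgue-almost every $(a_1,\dots,a_s)\in(0,1)^s$. It also holds for two users with any fixed real transfer efficiencies and no leakage.*

*Proof.* Here $\kappa=O(T)$, so it suffices to show that $\Delta\ge T^{-O(1)}$. The logarithm of a cycle gain has the form $\sum_iz_i\log a_i$, with integers $|z_i|\le N$.

We use Baker's theorem in the following form [19]. For fixed positive algebraic $a_1,\dots,a_s$, there is a constant $C$ such that, for all integers $|z_i|\le M$ with $M\ge2$, the sum $\sum_iz_i\log a_i$ is either zero or at least $M^{-C}$ in absolute value. This proves the first claim.

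For the second, restrict $c=(\log a_i)_i$ to a bounded box. There are $O(M^{s-1})$ integer vectors $z$ with $\|z\|_\infty=M$. For each, the set where $|z\cdot c|<M^{-s-1}$ has measure $O(M^{-s-2})$. The Borel–Cantelli lemma gives the required bound almost everywhere.

For two users, the change of units in Corollary 1(b) shows that every cycle gain is an integer power of $\alpha_1\alpha_2$, so $\Delta$ is bounded below by a constant. ∎

## V. Gaussian Two-Way Channel with One-Way Energy Transfer

We now consider exactly the two-way channel of [1]. There are two users with unit noise, unlimited batteries and arrivals $E_t,\bar E_t$. User 1 transfers to user 2 with efficiency $\alpha>0$. After scaling the energies of user 2 by $1/\alpha$, the network is lossless. Define

$$f(w)=(\theta_1w-1)^+,\qquad g(w)=(\theta_2w-1/\alpha)^+,\qquad A_k=\sum_{i\le k}E_i,\qquad\bar A_l=\sum_{i\le l}\bar E_i/\alpha.$$

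Apply Section III with $J=1$, and write the single threshold as $1/w$. A labeling of finite cost selects the first $k$ slots of user 1 and the first $l$ slots of user 2, where $l\le k$. Its cost is

$$A_k-kf(w)+\bar A_l-lg(w). \tag{8}$$

By Lemma 4, the water level of a node is the value of $w$ at which it enters the least minimizer of (8). We may let $w$ range over $(0,\infty)$, since outside $[1/p_+,1/p_-]$ the least minimizer is empty or contains every node.

### A. Explicit Water Levels

Define

$$M_t(w)=\min_{0\le l\le t}\,[\bar A_l-lg(w)],\qquad C_t(w)=\min_{0\le k\le t}\,[A_k-kf(w)+M_k(w)],$$

with least minimizers $l_t(w)$ and $k_t(w)$. For $t\ge1$, put

$$x_t(w)=\bar A_t-tg(w)-M_{t-1}(w),\qquad y_t(w)=A_t-tf(w)+M_t(w)-C_{t-1}(w).$$

Then

$$x_t=\max_{l<t}\,[\bar A_t-\bar A_l-(t-l)g],\qquad y_t=\max_{k<t}\Big[A_t-A_k-(t-k)f+\sum_{k<s\le t}\min(0,x_s)\Big].$$

Both functions are continuous, nonincreasing and nonnegative near zero, and both tend to $-\infty$. Let $\mu_t$ and $\nu_t$ be the largest zeros of $x_t$ and $y_t$.

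**Lemma 8.** *The optimal powers are $P_t^*=f(w_t)$ and $\bar P_t^*=\alpha g(\bar w_t)$, where*

$$w_t=\min_{s\ge t}\nu_s,\qquad\bar w_t=\min_{s\ge t}\max(\mu_s,w_s). \tag{9}$$

*Proof.* We have $l_t(w)=t$ if $w>\mu_t$, and $l_t(w)=l_{t-1}(w)$ otherwise. The same holds for $k_t$ with $\nu_t$. The least minimizer of (8) is $k=k_T(w)$, $l=l_k(w)$. Thus $k\ge t$ if and only if $w>w_t$. Also, $l\ge t$ if and only if some $s\ge t$ satisfies both $s\le k$ and $w>\mu_s$, that is, if and only if $w>\bar w_t$. Now use (4). ∎

### B. Linear-Time Algorithm

**Theorem 3.** *For the two-way channel with one-way energy transfer, (2) can be solved in $O(T)$ operations for all weights, efficiencies and energy arrivals.*

*Proof.* By (9) and Lemma 2, it suffices to compute all $\mu_t$ and $\nu_t$. Before slot $t$, we store three step functions of $w$:

$$k=k_{t-1}(w),\qquad l=l_{t-1}(w),\qquad h=l_k(w).$$

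In these terms $x_t=\bar A_t-\bar A_l-(t-l)g$. Once $l$ has been updated to $l_t$,

$$y_t=A_t-A_k-(t-k)f+\big[\bar A_l-\bar A_h-(l-h)g\big]. \tag{10}$$

On an interval where the indices are constant, either function can be evaluated, and its largest zero found, in $O(1)$ operations.

The steps of $k$ are kept in a stack. For $l$ and $h$, we divide $(0,\infty)$ into consecutive intervals called *zones*, also kept in a stack. A *plain* zone has $h=l$ and holds one linked list, containing the steps of $l$. A *marked* zone holds separate lists for $l$ and $h$. Initially there is one plain zone, and $k=l=0$. Slot $t$ is processed in two phases.

*Phase 1.* Scan the steps of $l$ from right to left until $x_t\ge0$ at a left endpoint, and find $\mu_t$ in that step. Cut the step at $\mu_t$. If its zone is plain, cut the zone there too. To the right of $\mu_t$, delete the $l$-steps of marked zones and turn the $l$-steps of plain zones into $h$-steps. By concatenating $h$-lists, join these zones into one marked zone, including the zone in which $\mu_t$ was found if it is marked. Append the $l$-step with value $t$ on $(\mu_t,\infty)$. Now $l=l_t$, and $h$ is unchanged.

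*Phase 2.* Scan from right to left through the intervals determined by the steps of $k$, the zone boundaries and, in marked zones only, the steps of $l$ and $h$. In plain zones the bracket in (10) vanishes, so their lists are not examined. Stop when $y_t\ge0$ at a left endpoint, and find $\nu_t$. Cut the $k$-step at $\nu_t$. If the zone is marked, cut it and its lists there too. To the right of $\nu_t$, delete all $k$-steps and $h$-steps. By concatenating $l$-lists, join these zones into one plain zone, including the zone in which $\nu_t$ was found if it is plain. Append the $k$-step with value $t$ on $(\nu_t,\infty)$. Now $k=k_t$, and $h=l_t$ on $(\nu_t,\infty)$, as required.

Each phase creates $O(1)$ steps and zones, and every cut is made at the current scan position. With $O(1)$ exceptions per phase, each visited zone is absorbed into another. With the same exceptions, each visited step is deleted or advances in the sequence

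$$l\text{-step in a marked zone}\ \to\ l\text{-step in a plain zone}\ \to\ h\text{-step}.$$

No step moves backward in this sequence. The total cost is therefore $O(T)$. ∎

The bound is optimal, since the output contains $2T$ powers.

## VI. Numerical Results

We first apply Lemma 8 to the example in [1], with $E=[0,12,0]$, $\bar E=[6,6,0]$, $\alpha=1$ and unit weights. The forward pass gives $\mu=[7,7,5]$ and $\nu=[1,10,5.8]$. From (9), $w=[1,5.8,5.8]$ and $\bar w=[5.8,5.8,5.8]$. The powers are $[0,4.8,4.8]$ and $[4.8,4.8,4.8]$, in agreement with [1].

Next, take bi-directional transfer with $\alpha_1=\alpha_2=\frac12$, unit weights and noise, $E=[7,0]$ and $\bar E=[0,9]$. By Lemma 1, the optimal powers are $[3,3]$ and $[1,7]$. User 1 transfers 2 units and stores 2 units in the first slot, and user 2 transfers 2 units in the second. The used arcs connect all four nodes, yet the water levels are $[4,4]$ and $[2,8]$. After the change of units in Corollary 1(b), the levels become $[4,4]$ and $[4,16]$. They differ by powers of $\rho=4$, so a single position of the sliding thresholds detects all of them.

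## VII. Concluding Remarks

We showed that optimal energy cooperation policies can be computed exactly with a nearly linear number of operations. With unlimited batteries, this holds for any fixed number of users, any transfer topology and any fixed algebraic efficiencies. With finite batteries, it holds for fixed commensurable efficiencies and polynomially bounded dynamic range. For the two-way channel of [1], linear time suffices.

Some cases remain open. We do not treat finite batteries together with incommensurable efficiencies. In that setting the powers no longer determine the prices of silent nodes through the closure in Lemma 5. Our bounds are exponential in $K$, and Theorem 2 depends polylogarithmically on $1/\Delta$ and on the ratio of the weights. The bounds count arithmetic operations, not bit operations. Finally, the relay and multiple access problems of [1] couple the rates of the users and are not of the form (2).

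## Appendix A: Proof of Lemma 2

We give a direct argument; flows in graphs of bounded treewidth are treated in general in [20].

Use (4) to fix $P$, and to fix $\delta_a$ on all arcs with $p_u\ne\alpha_ap_v$. On the remaining arcs, put $\varphi_a=p_u\delta_a=p_v\alpha_a\delta_a$. After multiplication by $p_v$, the energy equalities describe an ordinary flow $\varphi$ with capacities $p_uB_a$ and known net outflows $b_v$. By Lemma 1, such a flow exists, and any such flow gives an optimal policy.

By the cut condition for feasible flows [21], a flow exists if and only if $\sum_vb_v=0$ and

$$\Phi(S)=\sum_{v\in S}b_v+\text{(capacity of the arcs entering }S)\ge0\qquad\text{for all }S\subseteq V.$$

We remove the arcs one at a time. To remove $a=(u,v)$, let $\Phi'$ be $\Phi$ without this arc, and set

$$\varphi_a=\max\big(0,\,-\min\{\Phi'(S):v\in S,\ u\notin S\}\big).$$

Then subtract $\varphi_a$ from $b_u$ and add it to $b_v$. Every feasible flow sends at least this amount through $a$, so its capacity is respected. The cut condition holds for sets containing $v$ but not $u$, by construction. It holds for sets containing $u$ but not $v$, because it holds for the possibly larger amount sent by a feasible flow. Other sets are unaffected. Feasibility is therefore preserved.

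Before removing any arcs, compute a table for each slot $t$. For each subset $Z$ of that slot, it records the minimum of $\Phi$ in the subnetwork of slots $1,\dots,t$, over sets meeting slot $t$ in $Z$. A forward recursion computes all tables in $2^{O(K)}T$ operations.

Now, for $t=T,\dots,1$, remove the transfer arcs of slot $t$ and the storage arcs entering it. At this stage all later nodes are isolated and have $b_v=0$, and the slots before $t-1$ are untouched. Each required minimum is found by enumerating the subsets of slots $t-1$ and $t$. For the earlier slots we use the table of slot $t-1$, corrected for the changes to $b$ in that slot. This takes $2^{O(K)}$ operations per arc. ∎

## Appendix B: Proof of Lemma 6

We discretize the prices and then repeatedly halve the objective gap, in the manner of iterative refinement [22].

**Discretization.** Let $\zeta=\varepsilon^2/(24N^2Q\kappa)$ and $r=1+\zeta$. Let $L$ be the least power of two with $r^L\ge Q$, so that $\log L=O(b)$. Write $p_v=\bar p_vr^{-x_v}$ with $x_v\in[0,L]$, and define

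$$F_v(x)=\frac{G_v(\bar p_vr^{-x})}{\Theta\log r},\qquad F(x)=\sum_vF_v(x_v).$$

By (3),

$$F_v'(x)=\frac{(\theta_v-\sigma_vp)^+-E_vp}{\Theta},\qquad p=\bar p_vr^{-x}.$$

Thus $F_v$ is convex, and $|F_v'|\le Q$ on $[0,L]$ by Lemma 5. The algorithm uses only values of $F_v'$ at integers, which it computes by repeated squaring.

For $a=(u,v)$, let $c_a$ be the largest integer in $[0,L]$ with $\bar p_u\ge r^{c_a}\alpha_a\bar p_v$, found by binary search. Every point of

$$X=\{x\in[0,L]^V:\ x_u-x_v\le c_a\text{ for all }a=(u,v)\}$$

gives feasible prices, and $0\in X$.

By Lemma 5, $p^*$ corresponds to some $x^*\in[0,L]^V$. It satisfies $x_u^*-x_v^*\le c_a+1$ on every arc. Define $x_u'$ as the minimum of $x_v^*+\sum_ac_a$ over all directed paths from $u$ to any node $v$, including the empty path. Then $x'\in X$ and $x^*-N\mathbf1\le x'\le x^*$. Hence

$$F(x')\le F(x^*)+N^2Q. \tag{11}$$

**One refinement step.** Given an integer $x\in X$, construct a piecewise linear function $\hat F_v$ on $[-x_v,L-x_v]$. It has $\hat F_v(0)=0$ and breakpoints at $0,\pm1,\pm2,\pm4,\dots$. On each piece, take the slope $F_v'(x_v+z)$ at the endpoint $z$ farther from zero. Round this slope to a multiple of $1/L$ by binary search, upward if $z>0$ and downward if $z<0$. The function $\hat F_v$ is convex, and

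$$F_v(x_v+z)-F_v(x_v)\le\hat F_v(z),\qquad \hat F_v(z/2)\le\tfrac12\big[F_v(x_v+z)-F_v(x_v)\big]+3Q. \tag{12}$$

The first inequality follows from convexity. For the second, take $z>0$ and $0<y<z/2$. If $y\ge1$, the slope of $\hat F_v$ at $y$ is at most $F_v'(x_v+2y)+1/L$. If $y<1$, the same bound holds with $2Q$ added. Integrating over $y$ gives (12). The case $z<0$ is symmetric.

Now minimize $\sum_vL\hat F_v(z_v)$ subject to $x+z\in X$. This problem has integer slopes, integer breakpoints and integer difference constraints, so it is the dual of a minimum-cost flow problem [13], [21]. The flow network has one additional root node, one uncapacitated arc per constraint, and one capacitated arc to the root per breakpoint. It has $O(K^2Tb)$ arcs and $O(b)$-bit data. The uncapacitated arcs have nonnegative costs, so they can be capped at the sum of all absolute supplies and finite capacities.

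An integer minimizer $z$ is obtained from shortest-path distances in the residual network of an optimal flow, with these caps removed. Apart from the root, that network joins only equal or adjacent slots. After discarding all but the cheapest of any parallel arcs, eliminating the slots in order finds the distances in $O(K^3T)$ operations.

**Convergence.** The displacement $(x'-x)/2$ is feasible, because $X$ is convex. By (12), the minimizer $z$ therefore satisfies

$$F(x+z)-F(x')\le\tfrac12\big[F(x)-F(x')\big]+3NQ.$$

Start from $x=0$, where $F(x)-F(x')\le NQL$. After $\log_2L$ steps, the difference is at most $7NQ$. Together with (11), this gives $F(x)-F(x^*)\le8N^2Q$. Since $\log r\le\zeta$,

$$D(p)-D(p^*)\le8N^2Q\,\Theta\zeta=\theta_{\min}\varepsilon^2/3.\qquad∎$$
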